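\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of divergence of Bochner-Riesz means]
{A short proof of almost everywhere divergence of Bochner-Riesz means on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Fan proved that every connected, simply connected, compact semisimple Lie group of dimension $n$ carries an integrable function whose Bochner-Riesz means of the critical order $(n-1)/2$ are unbounded almost everywhere. We give a short, self-contained proof. It rests on one inequality: along any sequence of radii, the upper limit of the kernels dominates, almost everywhere, a fixed function of integral $+\infty$. No maximal inequality, auxiliary kernel or Diophantine approximation is needed. The proof also shows that the radii may be prescribed in advance and that a generic integrable function is an example.
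\end{abstract}
\maketitle

\section{Introduction}

The spherical Riesz means of a function $f\in L^1(\mathbb T^n)$, introduced by Bochner \cite{Bochner}, are
$$S_R^\delta(f)(x)=\sum_{\nu\in\mathbb Z^n,\ |\nu|<R}\Big(1-\frac{|\nu|^2}{R^2}\Big)^\delta\,\widehat f(\nu)e^{2\pi i\langle \nu,x\rangle}.$$
They recover $f$ almost everywhere as $R\to\infty$ if $\delta$ exceeds the critical index $(n-1)/2$. At the index itself they can be unbounded almost everywhere. This is due to Kolmogorov \cite{Kolmogorov} for $n=1$ and to Stein \cite{Stein61} for $n\ge2$.

From now on $G$ is a connected, simply connected, compact semisimple Lie group of dimension $n$. In the notation of Section \ref{sec:prelim}, the corresponding means are
$$S_R^\delta(f)=\sum_{\lambda\in\Lambda,\ |\lambda+\rho|<R}\Big(1-\frac{|\lambda+\rho|^2}{R^2}\Big)^\delta d_\lambda\chi_\lambda*f .$$
Clerc \cite{Clerc} established their almost everywhere convergence for $f\in L^1(G)$ and $\delta>(n-1)/2$. Chen and Fan \cite[Theorem 1]{CF} showed that the Kolmogorov-Stein theorem holds on $G$ at $\delta=(n-1)/2$. Their result is contained in the case $R_j=j$ of the following theorem.

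\begin{theorem}\label{thm:main}
For every sequence of positive numbers $R_j\to\infty$, there is an $f\in L^1(G)$ with
$$\limsup_{j\to\infty}\big|S_{R_j}^{(n-1)/2}(f)(x)\big|=\infty,\quad\text{a.e. }x\in G.$$
In fact, such functions form a dense $G_\delta$ subset of $L^1(G)$.
\end{theorem}

The only earlier proof of divergence on $G$ that we know is the one in \cite{CF}; Chen, Fan and Zhang \cite{CFZ} later built on it to treat spheres. That proof isolates the main term of the kernel and tests it on random point masses. It uses a Glivenko-Cantelli theorem, the rational independence of the distances to the masses, and Kronecker's theorem. It then assembles $f$ by induction, using two smoothed kernels, and controls the errors by the Hardy-Littlewood maximal theorem.

Our starting point is that the critical kernel $K_R$ satisfies
$$\limsup_{j\to\infty}K_{R_j}\ge h\quad\text{a.e.},\qquad \int_G h=+\infty,$$
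with \emph{one} function $h$ for \emph{all} sequences $R_j\to\infty$. Since we may pass to subsequences at will, this inequality can be added up over point masses, one mass at a time. This takes the place of rational independence and Kronecker's theorem. The error in the kernel is absorbed into $h$ at the outset, so it never has to be estimated again. The law of large numbers and Baire's theorem then finish the proof.

Several ingredients are borrowed. The kernel formula, which we reprove, is Clerc's \cite{Clerc}. As in \cite{CF}, the passage through measures comes from Stein \cite{Stein61} and the use of random point masses from Kahane \cite{Kahane}. Category arguments of the kind used here go back to Saks \cite{Saks}; Lotfi, Mirek and Yu \cite{LMY} recently gave essentially the same one on the circle, starting from Kolmogorov's polynomials. On the circle, divergence along a prescribed sequence is due to Gosselin \cite{Gosselin} (see also Konyagin \cite{Konyagin}).

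Section \ref{sec:prelim} fixes notation and constructs $h$. Section \ref{sec:theorem} derives Theorem \ref{thm:main} from a statement about measures, Lemma \ref{lem:measure}, which is proved in Section \ref{sec:measure}. Section \ref{sec:remarks} comments on the circle.

The letters $c$ and $C$ stand for positive constants that depend on $G$ alone and need not be the same at each occurrence.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $dx$ for the Haar probability measure on $G$ and $|E|$ for the measure of a set $E$. Convolution with a finite measure is $K*\mu(x)=\int_G K(xy^{-1})\,d\mu(y)$, and $f\in L^1(G)$ is identified with $f\,dx$. Thus $S_R^{(n-1)/2}(f)=K_R*f$, where
$$K_R=\sum_{\lambda\in\Lambda}\varphi\Big(\frac{|\lambda+\rho|}{R}\Big)d_\lambda\chi_\lambda,\qquad \varphi(t)=(1-t^2)_+^{(n-1)/2}.$$

The facts on $G$ recalled next are standard; see \cite[Chapters IV--VI]{BtD}. Let $\mathfrak t$ be the Lie algebra of a maximal torus, with the inner product given by minus the Killing form, and let $m=\dim\mathfrak t$. Roots and weights are viewed as vectors in $\mathfrak t$. The set $A$ of positive roots has $k\ge1$ elements, $n=m+2k$, and $\rho=\frac12\sum_{\alpha\in A}\alpha$. Put
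$$\Gamma=\{\gamma\in\mathfrak t:\exp\gamma=e\},\qquad P=\{\nu\in\mathfrak t:\langle\nu,\Gamma\rangle\subset2\pi\mathbb Z\},$$
$$\Pi(\xi)=\prod_{\alpha\in A}\langle\alpha,\xi\rangle,\qquad D(\xi)=\prod_{\alpha\in A}2\sin\frac{\langle\alpha,\xi\rangle}{2}.$$
The irreducible characters $\chi_\lambda$ and their dimensions $d_\lambda$ are indexed by the set $\Lambda\subset P$ of dominant weights. With $W$ the Weyl group, Weyl's formulas read
\begin{equation}\label{eq:character}
i^kD(\xi)\chi_\lambda(\exp\xi)=\sum_{w\in W}\det(w)\,e^{i\langle w(\lambda+\rho),\xi\rangle},\qquad d_\lambda=\frac{\Pi(\lambda+\rho)}{\Pi(\rho)}.
\end{equation}
The points $w(\lambda+\rho)$ run exactly once through $\{\nu\in P:\Pi(\nu)\ne0\}$, and $\Pi(w\nu)=\det(w)\Pi(\nu)$. The polynomial $\Pi$ is harmonic: its Laplacian has degree less than $k$ and, being alternating, vanishes on the $k$ hyperplanes $\alpha^\perp$.

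The alcove
$$Q=\{\xi\in\mathfrak t:0<\langle\alpha,\xi\rangle<2\pi\text{ for all }\alpha\in A\}$$
is bounded, and $0<D\le\Pi$ on $Q$. Each $x\in G$ is conjugate to $\exp\xi$ for exactly one $\xi=\xi(x)\in\overline Q$; in particular $\overline Q\cap\Gamma=\{0\}$. Weyl's integration formula says that, for Borel $F\ge0$,
\begin{equation}\label{eq:integration}
\int_G F(\xi(x))\,dx=c\int_Q F(\xi)D(\xi)^2\,d\xi .
\end{equation}

We also use two textbook formulas from Euclidean Fourier analysis. The first is Bochner's identity \cite[Chapter III, \S3.4]{Stein70}: for a homogeneous harmonic polynomial $\Pi$ of degree $k$ on $\mathbb R^m$ and $\psi\in C_c[0,\infty)$,
\begin{equation}\label{eq:bochner}
\int_{\mathbb R^m}\Pi(\nu)\psi(|\nu|)e^{i\langle\nu,\xi\rangle}d\nu
=\Big(\frac{i}{2\pi}\Big)^k\Pi(\xi)\int_{\mathbb R^{m+2k}}\psi(|u|)e^{iu_1|\xi|}\,du .
\end{equation}
The second is \cite[Chapter IV, Theorem 4.15]{SW}: for $R,r>0$,
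\begin{equation}\label{eq:bessel}
\int_{\mathbb R^n}\varphi(|u|/R)e^{iu_1r}\,du=c\,r^{-n}\omega(Rr),\qquad \omega(t)=\sqrt{\pi t/2}\;J_{n-1/2}(t).
\end{equation}
Here $\omega$ is real and bounded, and $\omega(t)=\cos(t-n\pi/2)+o(1)$ as $t\to\infty$ \cite[Chapter IV, Lemma 3.11]{SW}.

\begin{lemma}[cf.\ \cite{Clerc}]\label{lem:kernel}
The kernel $K_R$ is real, and there are $c_0,C_0>0$ such that
$$\Big|D(\xi)K_R(\exp\xi)-c_0\frac{\Pi(\xi)}{|\xi|^n}\,\omega(R|\xi|)\Big|\le C_0,\qquad \xi\in Q,\ R>0.$$
\end{lemma}

\begin{proof}
By \eqref{eq:character},
$$i^k\Pi(\rho)D(\xi)K_R(\exp\xi)=\sum_{\nu\in P}\Pi(\nu)\varphi(|\nu|/R)e^{i\langle\nu,\xi\rangle}.$$
By \eqref{eq:bochner} and \eqref{eq:bessel}, the corresponding integral over $\nu\in\mathfrak t$ equals $c\,i^k\Pi(\xi)|\xi|^{-n}\omega(R|\xi|)$, which is $O(|\xi|^{-m-k})$ uniformly in $R$. As $k\ge1$, Poisson summation applies and gives
$$D(\xi)K_R(\exp\xi)=c_0\sum_{\gamma\in\Gamma}\frac{\Pi(\xi+\gamma)}{|\xi+\gamma|^n}\,\omega(R|\xi+\gamma|).$$
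In particular $K_R$ is real. Since $\overline Q$ is compact and meets $\Gamma$ only at $0$, we have $|\xi+\gamma|\ge c|\gamma|$ for $\xi\in Q$ and $\gamma\in\Gamma$. So the terms with $\gamma\ne0$ contribute at most $C\sum_{\gamma\ne0}|\gamma|^{-m-k}<\infty$.
\end{proof}

\begin{lemma}\label{lem:h}
There is a Borel function $h:G\to\mathbb R$, with integrable negative part and $\int_Gh\,dx=+\infty$, such that for every sequence $R_j\to\infty$,
$$\limsup_{j\to\infty}K_{R_j}(x)\ge h(x),\quad\text{a.e. }x\in G.$$
\end{lemma}

\begin{proof}
Define
$$h(x)=\frac{c_0}{2|\xi|^n}-\frac{C_0}{D(\xi)}\qquad\text{if }\xi=\xi(x)\in Q,$$
and $h=0$ on the remaining null set. By \eqref{eq:integration}, the subtracted term is integrable on $G$, and the first term has integral $c\int_Q|\xi|^{-n}D(\xi)^2d\xi$. This is infinite: near the origin $Q$ coincides with an open cone and $D\ge c\,\Pi$, while $|\xi|^{-n}\Pi(\xi)^2$ is homogeneous of degree $-m$.

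Now let $R_j\to\infty$. For $J\ge1$, let $Z_J$ be the set of $r>0$ such that $\cos(R_jr-n\pi/2)<1/2$ for all $j\ge J$. The proportion of a given bounded interval on which this inequality holds tends to $2/3$ as $j\to\infty$. Hence $Z_J$ fills at most $2/3$ of any interval, and is null by the Lebesgue density theorem. It follows that
\begin{equation}\label{eq:cos}
\limsup_{j\to\infty}\cos(R_jr-n\pi/2)\ge1/2,\quad\text{a.e. }r>0.
\end{equation}
By polar coordinates and \eqref{eq:integration}, $\limsup_j\omega(R_j|\xi(x)|)\ge1/2$ for a.e.\ $x\in G$. Since $K_R$ is central and $\Pi/D\ge1$ on $Q$, Lemma \ref{lem:kernel} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:theorem}

Fix the sequence $R_j\to\infty$. For a finite complex measure $\mu$ on $G$, put
$$S^*\mu(x)=\sup_j|K_{R_j}*\mu(x)|.$$
We take the next lemma for granted until Section \ref{sec:measure}.

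\begin{lemma}\label{lem:measure}
For all $L,\varepsilon>0$, some probability measure $\mu$ on $G$ satisfies $|\{S^*\mu\le L\}|<\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $L=1,2,\dots$, call a measure $\mu$ \emph{$L$-large} if $|\{S^*\mu\le L\}|<1/L$, and let $U_L$ be the set of $L$-large functions in $L^1(G)$. Then $\bigcap_LU_L$ consists exactly of those $f$ with $S^*f=\infty$ a.e. Since each $K_{R_j}*f(x)$ is finite, these are the functions in the theorem. By Baire's theorem, it is enough to show that each $U_L$ is open and dense.

Suppose that $\mu_l\to\mu$ weak-$*$. The kernels are continuous, so $K_{R_j}*\mu_l(x)\to K_{R_j}*\mu(x)$ for all $j$ and $x$. Thus $S^*\mu(x)>L$ implies $S^*\mu_l(x)>L$ for all large $l$. By Fatou's lemma,
\begin{equation}\label{eq:open}
\text{if $\mu$ is $L$-large, then so is $\mu_l$ for all large $l$.}
\end{equation}
In particular $U_L$ is open.

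To prove density, let $\eta>0$ and let $p$ be a finite linear combination of matrix coefficients. Such $p$ are dense in $L^1(G)$ by the Peter-Weyl theorem, and
$$S^*p\le B:=\sum_{\lambda\in\Lambda}\|d_\lambda\chi_\lambda*p\|_\infty<\infty,$$
the sum having finitely many nonzero terms. Lemma \ref{lem:measure} provides a probability measure $\mu$ with $|\{S^*\mu\le(L+B)/\eta\}|<1/L$. As $S^*(p+\eta\mu)\ge\eta S^*\mu-B$, the measure $p+\eta\mu$ is $L$-large. Convolving $\mu$ with a nonnegative approximate identity, we obtain functions $g_l$ with $\|g_l\|_1=1$ and $g_l\to\mu$ weak-$*$. By \eqref{eq:open}, $p+\eta g_l\in U_L$ for large $l$, and this function is at distance $\eta$ from $p$.
\end{proof}

\section{Proof of Lemma \ref{lem:measure}}\label{sec:measure}

Upper limits do not add in general. Here their lower bounds do, because $h$ serves for every subsequence.

\begin{lemma}\label{lem:add}
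For every $N\ge1$ and almost every $(y_1,\dots,y_N)\in G^N$,
\begin{equation}\label{eq:add}
\limsup_{j\to\infty}\sum_{l=1}^NK_{R_j}(y_l)\ge\sum_{l=1}^Nh(y_l).
\end{equation}
\end{lemma}

\begin{proof}
The case $N=1$ is Lemma \ref{lem:h}. Assume the statement for $N$, and fix $(y_1,\dots,y_N)$ satisfying \eqref{eq:add}. Choose a subsequence $(R_j')$ of $(R_j)$ along which the sum on the left tends to its upper limit, finite or $+\infty$. Lemma \ref{lem:h}, applied to $(R_j')$, gives
$$\limsup_{j\to\infty}K_{R_j'}(y_{N+1})\ge h(y_{N+1}),\quad\text{a.e. }y_{N+1}\in G.$$
For these $y_{N+1}$, the inequality \eqref{eq:add} holds with $N+1$ terms. That inequality defines a Borel subset of $G^{N+1}$, without reference to the subsequences chosen, so Fubini's theorem completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
Let $y_1,\dots,y_N$ be independent Haar-distributed points of $G$, and let $\mu=\frac1N\sum_{l=1}^N\delta_{y_l}$. For each fixed $x$, the points $xy_l^{-1}$ are again independent and Haar-distributed. So Fubini's theorem and Lemma \ref{lem:add} give
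$$\mathbb E\,\big|\{S^*\mu\le L\}\big|
=\mathbb P\Big(\sup_j\Big|\frac1N\sum_{l=1}^NK_{R_j}(y_l)\Big|\le L\Big)
\le\mathbb P\Big(\frac1N\sum_{l=1}^Nh(y_l)\le L\Big).$$
For large $M$, the function $\min(h,M)$ is integrable with integral greater than $L$. By the weak law of large numbers for this function, the last probability tends to $0$ as $N\to\infty$. Once it is below $\varepsilon$, some choice of $y_1,\dots,y_N$ yields the required $\mu$.
\end{proof}

\section{Remarks on the circle}\label{sec:remarks}

Sections \ref{sec:theorem} and \ref{sec:measure} use only three properties of the kernels: they are real and continuous, $S^*p$ is bounded for every trigonometric polynomial $p$, and Lemma \ref{lem:h} holds. On $\mathbb R/2\pi\mathbb Z$, the Dirichlet kernels
$$\frac{\sin\big((n_j+\frac12)x\big)}{\sin(x/2)},\qquad 0<x<2\pi,$$
have all three properties for any positive integers $n_j\to\infty$. Indeed, by \eqref{eq:cos} with $n=1$, one may take $h(x)=1/(2\sin(x/2))$. The same argument therefore proves Kolmogorov's theorem, in the sharper forms given in \cite{Gosselin} and \cite{LMY}. As it stands, it does not cover $\mathbb T^n$ for $n\ge2$: there $k=0$, and the series $\sum_{\gamma\neq0}|\gamma|^{-m-k}$ in the proof of Lemma \ref{lem:kernel} diverges.

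\end{document}
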